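\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\pv}{\operatorname{p.v.}}

\begin{document}

\title{A Short Proof of Edge Universality\\ for Orthogonal Ensembles of Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Shcherbina's edge universality theorem for orthogonal invariant matrix
models with a real analytic one-interval potential, including the uniform convergence of the matrix
kernel and of the marginal densities. One of the scalar kernels is, up to sign, a probability.
By an inequality of Bernstein type, this bounds the whole matrix kernel. The limit is then
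identified by a comparison with the Gaussian ensemble, based on integration by parts.
\end{abstract}

\section{Introduction and main results}\label{sec:1}

Let $M$ be a random real symmetric $n\times n$ matrix with density proportional to
$\exp\{-\frac n2\mathrm{Tr}\,V(M)\}$. Throughout the paper $n$ is even, and the potential
$V:\mathbb{R}\to\mathbb{R}$ is continuous and satisfies
\begin{equation}\label{growth}
V(\lambda)\ge 2(1+\theta)\log(1+|\lambda|)-C
\end{equation}
for some $\theta,C>0$. The eigenvalues of $M$ have the joint density
\begin{equation}\label{pn}
p_n(\lambda_1,\dots,\lambda_n)=Z_n^{-1}\prod_{i=1}^n e^{-nV(\lambda_i)/2}
\prod_{i<j}|\lambda_i-\lambda_j| .
\end{equation}
Their empirical measure converges to the equilibrium measure of $V$ \cite{BPS,Jo}, whose density we
call $\rho$. The potential $\lambda^2/2$ gives the Gaussian Orthogonal Ensemble (GOE), with
equilibrium density $\rho_0(\lambda)=(2\pi)^{-1}\sqrt{4-\lambda^2}$ on $[-2,2]$.

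Let $p^{(n)}_l$ be the $l$th marginal density of (\ref{pn}), let
$R_l=\frac{n!}{(n-l)!}\,p^{(n)}_l$ be the $l$th correlation function, and let $E_n(\Delta)$ be the
probability that $\Delta$ contains no eigenvalue. Edge universality says that, at distance of order
$n^{-2/3}$ from an endpoint of the spectrum, these quantities behave as they do for GOE.

All of them are governed by the matrix kernel of Tracy and Widom \cite{TW98}. Put
\[
\psi_j(\lambda)=\lambda^je^{-nV(\lambda)/2},\qquad \epsilon(\lambda)=\tfrac12\,\mathrm{sign}\,\lambda,
\qquad \epsilon f(\lambda)=\int\epsilon(\lambda-\mu)f(\mu)\,d\mu,
\]
and let $\mathcal{M}$ be the skew symmetric matrix with entries $\int\psi_j\,\epsilon\psi_k$,
$0\le j,k<n$. Define
\begin{equation}\label{ISD}
I_n(\lambda,\mu)=-\sum_{j,k=0}^{n-1}\epsilon\psi_j(\lambda)\,(\mathcal{M}^{-1})_{jk}\,\epsilon\psi_k(\mu),
\qquad S_n=\partial_\lambda I_n,\qquad D_n=-\partial_\mu S_n,
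\end{equation}
\begin{equation}\label{K}
\widehat K_n(\lambda,\mu)=\begin{pmatrix}S_n(\lambda,\mu)&D_n(\lambda,\mu)\\
I_n(\lambda,\mu)-\epsilon(\lambda-\mu)&S_n(\mu,\lambda)\end{pmatrix}.
\end{equation}
The kernel does not change if the monomials are replaced by another basis of the polynomials of
degree less than $n$.

The usual way to analyse $\widehat K_n$ is to take a basis of orthogonal polynomials, to insert
their Riemann--Hilbert asymptotics \cite{DKMVZ}, and to control $\mathcal{M}^{-1}$, which is the
hard part. Following Widom \cite{Wi}, this was done at the edge by Stojanovic \cite{St} for quartic
potentials, and by Deift and Gioev \cite{DG} for potentials that are asymptotically monomial in the
scaling (\ref{pn}). Shcherbina \cite{S09} treated general even analytic one-interval potentials,
using her approximate inversion of $\mathcal{M}$ from \cite{S08}.

Later methods apply to general $\beta$-ensembles. They use rigidity and local Gibbs measures
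\cite{BEY}, tridiagonal models \cite{KRV}, approximate transport maps \cite{BFG}, a change of
variables together with asymptotics of exponential moments \cite{S14}, or a uniqueness theorem for
the limiting loop equations \cite{BH}. They give convergence in distribution, which is weaker than
the uniform convergence of kernels and densities obtained in \cite{S09}.

We prove the full theorem of \cite{S09} by a shorter route, in two stages. First, $|I_n(\lambda,\mu)|$
is the probability that an odd number of eigenvalues lies between $\lambda$ and $\mu$, so
$|I_n|\le1$. Since $S_n$ and $D_n$ are built from weighted polynomials, the maximum principle turns
this bound into compactness of the scaled kernels. This replaces both the asymptotics of orthogonal
polynomials and the analysis of $\mathcal{M}^{-1}$, and leaves only probabilities to be compared
with those of GOE. Second, we differentiate such a probability, after smoothing, along the segment
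joining $\lambda^2/2$ to $V$, and show by integration by parts that the derivative tends to zero.
No transport map, central limit theorem or rigidity estimate is needed.

Several ideas are borrowed. Parities of particle numbers generate the Pfaffian kernels of
annihilating Brownian motions and of the real Ginibre ensemble \cite{TZ,Fo}, and
Lemma~\ref{l:parity} is the analogous identity for (\ref{pn}). Normal families were used for unitary
ensembles by Levin and Lubinsky \cite{LL}, and Lemma~\ref{l:poly} is a variant of the weighted
Bernstein--Walsh inequality \cite{ST}. The loop equation and the variance bound that we derive from
it go back to Johansson \cite{Jo}; see also \cite{KS}, and \cite{LLW} for the link with Stein's
method. The works closest to our second stage are \cite{BFG}, which has the same path of potentials
and the same leading vector field, and \cite{S14}, where a quadratic form in the global fluctuations
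is shown not to affect local statistics. Here the corresponding quadratic form enters only through
a covariance, so second moments suffice to remove it.

We work under the following conditions.

\begin{description}
\item[C1.] \textit{The equilibrium measure has support $\sigma=[-2,2]$.}
\item[C2.] \textit{$V$ satisfies (\ref{growth}) and extends analytically to a complex neighbourhood
of $\sigma$.}
\item[C3.] \textit{The density $\rho$ is positive on $(-2,2)$ and vanishes at $\pm2$ exactly like a
square root.}
\item[C4.] \textit{The set of points of $\mathbb{R}$ at which
$u(\lambda)=2\int\log|\lambda-\mu|\,\rho(\mu)\,d\mu-V(\lambda)$ is maximal is $\sigma$.}
\end{description}
In this situation (see \cite{APS,KS})
\begin{equation}\label{P}
\rho=P\rho_0,\qquad P(z)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{V'(z)-V'(2\cos y)}{z-2\cos y}\,dy ,
\end{equation}
where $P$ is analytic near $\sigma$ and, by C3, positive on $\sigma$. Set $\gamma=P(2)^{2/3}$ and
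$\kappa=\gamma n^{2/3}$. With $\lambda=2+x/\kappa$ and $\mu=2+y/\kappa$, define
\begin{equation}\label{scaled}
\mathcal{I}_n(x,y)=I_n(\lambda,\mu),\quad \mathcal{S}_n(x,y)=\kappa^{-1}S_n(\lambda,\mu),\quad
\mathcal{D}_n(x,y)=\kappa^{-2}D_n(\lambda,\mu).
\end{equation}
Their limits are expressed through the Airy kernel
$Q_{\Ai}(x,y)=\int_0^\infty\Ai(x+z)\Ai(y+z)\,dz$:
\begin{align*}
I_{\Ai}(x,y)&=-\int_x^\infty Q_{\Ai}(z,y)\,dz
+\frac12\Big(\int_y^x\Ai(z)\,dz+\int_x^\infty\Ai(z)\,dz\int_y^\infty\Ai(z)\,dz\Big),\\
S_{\Ai}(x,y)&=\partial_xI_{\Ai}(x,y)=Q_{\Ai}(x,y)+\frac12\Ai(x)\Big(1-\int_y^\infty\Ai(z)\,dz\Big),\\
D_{\Ai}(x,y)&=-\partial_yS_{\Ai}(x,y)=-\partial_yQ_{\Ai}(x,y)-\frac12\Ai(x)\Ai(y).
\end{align*}
Let $\widehat{\mathcal{K}}_n$ and $\widehat Q_{\Ai}$ be the matrix kernels formed from these two
triples as in (\ref{K}).

\begin{theorem}[Shcherbina \cite{S09}]\label{t:main}
Let $V$ satisfy C1--C4, let $s\in\mathbb{R}$, and let $n\to\infty$ through even values.
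\begin{itemize}
\item[(i)] $\widehat{\mathcal{K}}_n(x,y)\to\widehat Q_{\Ai}(x,y)$ uniformly in $x,y\ge s$. For each
$l$, uniformly in $x_1,\dots,x_l\ge s$,
\[
\gamma^{-l}n^{l/3}p^{(n)}_l\Big(2+\frac{x_1}{\gamma n^{2/3}},\dots,2+\frac{x_l}{\gamma n^{2/3}}\Big)
\longrightarrow{\det}^{1/2}\{\widehat Q_{\Ai}(x_j,x_k)\}_{j,k=1}^l .
\]
\item[(ii)] Let $\widehat Q_{\Ai}(s)$ be the operator with kernel $\widehat Q_{\Ai}$ on
$L^2(s,\infty;w)\oplus L^2(s,\infty;w^{-1})$, where $w(x)=1+x^2$. Then
\[
E_n\big((2+s/\gamma n^{2/3},\infty)\big)\longrightarrow{\det}^{1/2}\big(1-\widehat Q_{\Ai}(s)\big).
\]
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{S09} the potential is also assumed to be even and H\"older continuous. We do not need this.
The normalization (\ref{scaled}) is the one used in Section~2 of \cite{S09}; it makes
$\widehat{\mathcal{K}}_n$ a conjugate of $\kappa^{-1}\widehat K_n$ by a constant diagonal matrix.
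The limiting kernels are written as in \cite{TW05}, which corrects misprints in $Q_{\Ai}$ and
$I_{\Ai}$ in the statement in \cite{S09}. As in both papers, the determinant in (ii) is
$\det(1-X)=\det_2(1-X)e^{-\mathrm{Tr}X}$, with $\mathrm{Tr}X$ the sum of the traces of the diagonal
entries.
\end{remark}

Besides (\ref{P}), the proof quotes three standard results.

\begin{description}
\item[A.] \textit{Pfaffian formulas} \cite{dB,TW98}. The matrix $\mathcal{M}$ is invertible. If
$\chi$ is bounded and measurable, and $\mathcal{M}[\chi]$ is defined like $\mathcal{M}$ with
$\chi\psi_j$ in place of $\psi_j$, then
\begin{equation}\label{pf}
\E\prod_{i=1}^n\chi(\lambda_i)=\frac{\Pf\mathcal{M}[\chi]}{\Pf\mathcal{M}},\qquad
R_l(\lambda_1,\dots,\lambda_l)={\det}^{1/2}\{\widehat K_n(\lambda_j,\lambda_k)\}_{j,k=1}^l .
\end{equation}
In particular $R_1(\lambda)=S_n(\lambda,\lambda)$. These identities hold for a general weight. They
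therefore apply also to (\ref{pn}) conditioned on all eigenvalues lying in an interval $J$, with
$\psi_j$ replaced by $\mathbf{1}_J\psi_j$.

\item[B.] \textit{Large deviations} \cite[Theorem 2.6.1 and Lemma 2.6.2]{AGZ}. Let $V$ be continuous
and satisfy (\ref{growth}). If $\rho$ is a bounded, compactly supported probability density whose
function $u$ is maximal at every point of its support, then $\rho$ is the equilibrium density. In
that case put
\begin{equation}\label{nu}
\nu(f)=\sum_{i=1}^nf(\lambda_i)-n\int f\rho\,d\lambda,\qquad
\delta=n^{-1}\sup\{|\nu(f)|:\ |f|\le1,\ \mathrm{Lip}\,f\le1\}.
\end{equation}
For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for large $n$,
\begin{equation}\label{ldp}
\Prob\{\delta>\varepsilon\}\le e^{-c_\varepsilon n^2}.
\end{equation}

\item[C.] \textit{The Gaussian case} \cite[Section IV]{TW05}. For GOE, assertion (ii) holds and
$\mathcal{I}_n\to I_{\Ai}$ in $L^2_{\rm loc}(\mathbb{R}^2)$.
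\end{description}

\section{Proof of Theorem \ref{t:main}}\label{sec:2}

Add a constant to $V$ so that $u=0$ on $\sigma$. The Gaussian potential with this normalization is
$V_0=\lambda^2/2-1$. For $0\le t\le1$ put
\[
V_t=(1-t)V_0+tV,\qquad P_t=1-t+tP,\qquad \rho_t=P_t\rho_0,\qquad \kappa_t=(nP_t(2))^{2/3},
\]
\[
u_t(z)=2\int\log|z-\mu|\,\rho_t(\mu)\,d\mu-\Re V_t(z).
\]
Since $u_t$ is affine in $t$, it vanishes on $\sigma$ and is negative on
$\mathbb{R}\setminus\sigma$. So $V_t$ satisfies C1--C4, with equilibrium density $\rho_t$. We also
need the function
\begin{equation}\label{q}
q(\lambda)=\frac1{\rho_0(\lambda)}\int_{-2}^\lambda(\rho-\rho_0)\,d\mu
=-\frac1{\rho_0(\lambda)}\int_\lambda^2(P-1)\rho_0\,d\mu,\qquad |\lambda|<2.
\end{equation}
Termwise integration of the expansions at $\pm2$ shows that the square roots cancel. Thus $q$ is
analytic near $\sigma$, with $q(2)=0$ and $q'(2)=\frac23(P(2)-1)$.

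Fix $r>0$ so small that, in a neighbourhood of $\Omega=\{z:\mathrm{dist}(z,\sigma)\le r\}$, the
functions $V,P,q$ are analytic and $\Re P>0$. Put $\Gamma=\partial\Omega$, $L=2+r/2$ and $J=[-L,L]$.
We use the ensemble (\ref{pn}) with potential $V_t$ both \emph{on $\mathbb{R}$} and \emph{on $J$},
the latter meaning conditioned on all $\lambda_i\in J$. The kernels, $\nu$ and $\delta$ now refer to
$V_t$, $\kappa_t$ and $\rho_t$. Positive constants $C,c$ may change from line to line but do not
depend on $n$ or $t$, and $n$ is always sufficiently large.

Let $\sqrt{z^2-4}$ be the branch on $\mathbb{C}\setminus\sigma$ that behaves like $z$ at infinity.
Differentiation of $u_t=0$ on $(-2,2)$, followed by the Sokhotski--Plemelj formula, gives
\begin{equation}\label{EL}
2\pv\!\int\frac{\rho_t(\mu)\,d\mu}{\lambda-\mu}=V_t'(\lambda),\qquad
2\int\frac{\rho_t(\mu)\,d\mu}{z-\mu}-V_t'(z)=-P_t(z)\sqrt{z^2-4}
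\end{equation}
for $\lambda\in(-2,2)$ and $z\in\Omega\setminus\sigma$. Hence $|\nabla u_t(z)|\le C|z^2-4|^{1/2}$ in
$\Omega\setminus\sigma$, and $u_t(\lambda)\le-c(|\lambda|-2)^{3/2}$ for $2\le|\lambda|\le L$. For
$|\lambda|\ge L$ we have $u_t(\lambda)\le-c\log|\lambda|$, by C4 and (\ref{growth}) at $t=0,1$.

Our estimates are written in terms of
\[
\omega(z)=n|z^2-4|^{1/2}+n^{2/3},\qquad m(z)=\omega(z)e^{nu_t(z)/2}.
\]
For every fixed $T$,
\begin{equation}\label{mloc}
m(z)\le C_T\,\omega(\lambda_0)\qquad\text{if }\lambda_0\in\sigma,\ z\in\mathbb{C},\
|z-\lambda_0|\le T/\omega(\lambda_0).
\end{equation}
Indeed, this disc has radius at most $Tn^{-2/3}$, so $\omega\le C_T\omega(\lambda_0)$ on it. The
gradient bound and $u_t(\lambda_0)=0$ then give $n|u_t|\le C_T$ there. Combining (\ref{mloc}) at
$\lambda_0=2$ with the upper bounds for $u_t$, we get, for real arguments,
\begin{equation}\label{mtail}
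m(\lambda)\le|\lambda|^{-cn}\quad(|\lambda|\ge L),\qquad
\kappa_t^{-1}m(2+x/\kappa_t)\le\frac{C_s}{1+x^2}\quad(x\ge s).
\end{equation}

\begin{lemma}\label{l:parity}
For the ensemble on $\mathbb{R}$ or on $J$, and for $\mu<\lambda$,
\[
I_n(\lambda,\mu)=-I_n(\mu,\lambda)=\Prob\{(\mu,\lambda)\text{ contains an odd number of eigenvalues}\}.
\]
\end{lemma}

\noindent\textbf{Proof.} Let $\chi=1-2\cdot\mathbf{1}_{(\mu,\lambda)}$. For $x,y\notin\{\lambda,\mu\}$,
\[
\chi(x)\chi(y)\epsilon(x-y)=\epsilon(x-y)
-2\big(\epsilon(\lambda-x)\epsilon(\mu-y)-\epsilon(\mu-x)\epsilon(\lambda-y)\big),
\]
because the bracket equals $\epsilon(x-y)$ if exactly one of $x,y$ lies in $(\mu,\lambda)$, and
vanishes otherwise. Hence $\mathcal{M}[\chi]=\mathcal{M}-2(ab^{\top}-ba^{\top})$, where
$a_j=\epsilon\psi_j(\lambda)$ and $b_j=\epsilon\psi_j(\mu)$. For arbitrary vectors $a,b$,
\[
\Pf\big(\mathcal{M}-2(ab^{\top}-ba^{\top})\big)=(1+2a^{\top}\mathcal{M}^{-1}b)\Pf\mathcal{M}.
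\]
Indeed, the squares of the two sides agree by the determinant formula for a rank two perturbation,
and both sides are polynomials in $a$ with the same nonzero value at $a=0$. Now (\ref{pf}) and
(\ref{ISD}) give $\E\prod_i\chi(\lambda_i)=1-2I_n(\lambda,\mu)$. This proves the lemma, since $I_n$
is skew symmetric. \hfill$\square$

\begin{lemma}\label{l:poly}
Let $f=ge^{-nV_t/2}$, where $g$ is a complex polynomial of degree less than $n$. If
$|\int_\Delta f\,d\lambda|\le1$ for every interval $\Delta\subset\sigma$, then $|f|\le Cm$ on
$\Omega\cup\mathbb{R}$, with $C$ independent of $g$.
\end{lemma}

\noindent\textbf{Proof.} Let $A=\max_\sigma|f|/\omega$. The function
$\widetilde\omega(z)=n\sqrt{z^2-4}+n^{2/3}z$ is analytic off $\sigma$. Since
$\Re(\sqrt{z^2-4}/z)>0$, we have $|\widetilde\omega|^2\ge n^2|z^2-4|+n^{4/3}|z|^2$. Together with
$\big||z|^2-4\big|\le|z^2-4|$, this gives $\omega/2\le|\widetilde\omega|\le2\omega$. The function
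\[
\frac{g(z)}{\widetilde\omega(z)}\exp\Big\{-n\int\log(z-\mu)\rho_t(\mu)\,d\mu\Big\}
\]
is single-valued and analytic in $\mathbb{C}\setminus\sigma$, and vanishes at infinity. As $u_t=0$ on
$\sigma$, its modulus has upper limit at most $2A$ at each point of $\sigma$. By the maximum
principle,
\begin{equation}\label{BW}
|f|\le4Am\qquad\text{on }\Omega\cup\mathbb{R}.
\end{equation}

It remains to bound $A$. Let the maximum be attained at $\lambda_0$, and put
$\omega_0=\omega(\lambda_0)$. By (\ref{BW}), (\ref{mloc}) with $T=2$, and the Cauchy estimate, there
is a constant $C_1\ge1$ such that $|f'(z)|\le C_1A\omega_0^2$ for $|z-\lambda_0|\le1/\omega_0$.
Choose an interval $\Delta\subset\sigma$ of length $1/(C_1\omega_0)$ with endpoint $\lambda_0$. Then
\[
1\ge\Big|\int_\Delta f\,d\lambda\Big|\ge A\omega_0|\Delta|-\frac12C_1A\omega_0^2|\Delta|^2
=\frac{A}{2C_1},
\]
so $A\le2C_1$. \hfill$\square$

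\medskip

For real $\mu$, the function $S_n(\cdot,\mu)$ has the form required in Lemma~\ref{l:poly}, and its
primitive $I_n(\cdot,\mu)$ is bounded by Lemma~\ref{l:parity}. So $|S_n(\lambda,\mu)|\le Cm(\lambda)$.
We may then apply Lemma~\ref{l:poly} to $D_n(\lambda,\cdot)/m(\lambda)$, which has the bounded
primitive $-S_n(\lambda,\cdot)/m(\lambda)$. Altogether,
\begin{equation}\label{bounds}
|I_n(\lambda,\mu)|\le1,\qquad |S_n(\lambda,\mu)|\le Cm(\lambda),\qquad
|D_n(\lambda,\mu)|\le Cm(\lambda)m(\mu).
\end{equation}
For the ensemble on $J$ this holds for $\lambda,\mu\in J$. For the ensemble on $\mathbb{R}$ it holds
for all real $\lambda,\mu$, and we may also take $\lambda\in\Omega$ in the second bound and
$\lambda,\mu\in\Omega$ in the third.

In scaled variables the second formula in (\ref{pf}) reads
\begin{equation}\label{Rl}
\kappa_t^{-l}R_l(2+x_1/\kappa_t,\dots,2+x_l/\kappa_t)
={\det}^{1/2}\{\widehat{\mathcal{K}}_n(x_j,x_k)\}_{j,k=1}^l .
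\end{equation}
Thus (\ref{bounds}) and (\ref{mtail}) have the following consequences, uniformly in $t$.
\begin{itemize}
\item[(a)] For the ensemble on $\mathbb{R}$, the probability that some eigenvalue lies outside $J$ is
at most $e^{-cn}$. For the ensemble on $J$, $R_1(\pm L)\le e^{-cn}$.
\item[(b)] For both ensembles, each function (\ref{Rl}) is bounded on bounded sets, uniformly in $n$.
\end{itemize}

We now compare $V$ with the Gaussian potential. Write $\E_t$ for the expectation corresponding to
$V_t$.

\begin{lemma}\label{l:comp}
Let $\phi:\mathbb{R}\to[-1,1]$ be a step function with finitely many jumps, and let
$F_t=\prod_{i=1}^n\phi(\kappa_t(\lambda_i-2))$. Then $\E_1F_1-\E_0F_0\to0$ as $n\to\infty$.
\end{lemma}

\noindent\textbf{Proof.} By (a) we may work with the ensembles on $J$. By (b), smoothing $\phi$ within
distance $\varepsilon$ of its jumps changes $\E_tF_t$ by at most $C\varepsilon$. So we may assume
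instead that $\phi$ is smooth, $|\phi|\le1$, and $\phi'$ has compact support. We shall show that
$\frac d{dt}\E_tF_t\to0$ uniformly in $t$. All estimates below are uniform in $t$, and we drop this
index from $\E_t$ and $F_t$.

Put $F^\circ=F-\E F$ and $\partial_i=\partial/\partial\lambda_i$. Let $N$ be the number of indices $i$
with $\kappa_t(\lambda_i-2)\in\mathrm{supp}\,\phi'$. Then, using (b) for $l=1,2$,
\begin{equation}\label{N}
\sum_i|\partial_iF|\le Cn^{2/3}N,\qquad \E N^2\le C.
\end{equation}
By (a), the estimate (\ref{ldp}) holds on $J$ for each $t$. It is uniform in $t$ by compactness of
$[0,1]$: passing from $t$ to $t'$ changes the density on $J^n$ by a factor of at most
$e^{Cn^2|t-t'|}$, and changes $\delta$ by at most $2|t-t'|$.

\medskip
\noindent\textit{Step 1: integration by parts.} For $h$ analytic near $J$, let
$h[\lambda,\mu]=(h(\lambda)-h(\mu))/(\lambda-\mu)$, with $h[\lambda,\lambda]=h'(\lambda)$, and put
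\begin{gather*}
\partial_h=\frac1n\sum_ih(\lambda_i)\partial_i,\qquad
\Xi h(\lambda)=\int h[\lambda,\mu]\rho_t(\mu)\,d\mu-\frac12V_t'(\lambda)h(\lambda),\\
a_h=\frac12\int h'\rho_t\,d\lambda,\qquad
B_h=\iint h[\lambda,\mu]\,\nu(d\lambda)\nu(d\mu)+\nu(h').
\end{gather*}
The density $p$ of the ensemble is Lipschitz on $J^n$, and almost everywhere
\begin{align*}
\frac1{np}\sum_i\partial_i\big(h(\lambda_i)p\big)
&=\frac1{2n}\sum_ih'(\lambda_i)+\frac1{2n}\sum_{i,j}h[\lambda_i,\lambda_j]
-\frac12\sum_iV_t'(\lambda_i)h(\lambda_i)\\
&=\nu(\Xi h)+a_h+\frac{B_h}{2n}.
\end{align*}
In the second line we substituted $n\rho_t+\nu$ for the counting measure of the eigenvalues; the
nonrandom terms of order $n$ cancel by (\ref{EL}). Multiply by $p\Phi$, where $\Phi\in C^1(J^n)$, and
integrate by parts. Since (a) controls the boundary terms, we obtain the loop equation
\begin{equation}\label{loop}
\E\Big\{\Big(\nu(\Xi h)+a_h+\frac{B_h}{2n}\Big)\Phi+\partial_h\Phi\Big\}
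=O\big(e^{-cn}\sup\nolimits_J|h|\,\sup|\Phi|\big).
\end{equation}
To compute its terms, note first that by (\ref{EL})
\begin{equation}\label{Xi}
\Xi h(\lambda)=-\pv\!\int\frac{h(\mu)\rho_t(\mu)}{\lambda-\mu}\,d\mu,\qquad|\lambda|<2,
\end{equation}
and that $\Xi h$, being analytic near $J$, is determined by its values on $(-2,2)$. Next, for
$z\in\Gamma$ set
\[
G(z)=\int\frac{\nu(d\lambda)}{z-\lambda},\qquad \|G\|^2=\oint_\Gamma|G(z)|^2|dz|,
\]
so that $|G(z)|\le Cn\delta\le Cn$. If $h$ is analytic near $\Omega$, the Cauchy formula gives
\begin{equation}\label{B}
B_h=\frac1{2\pi i}\oint_\Gamma\big(h(z)G(z)^2+h'(z)G(z)\big)\,dz .
\end{equation}

\medskip
\noindent\textit{Step 2: $F$ is asymptotically uncorrelated with $G$ and $G^2$.} We claim that
\begin{equation}\label{cov}
\oint_\Gamma\Big(\big|\E\{F^\circ G(z)\}\big|+\big|\E\{F^\circ G(z)^2\}\big|\Big)|dz|\longrightarrow0.
\end{equation}
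For $z\in\Gamma$ we use (\ref{loop}) with
\[
h(\lambda)=h_z(\lambda)=-\frac{2}{\sqrt{z^2-4}\;P_t(\lambda)\,(z-\lambda)} .
\]
The constants in this step do not depend on $z$. By (\ref{Xi}), partial fractions, and (\ref{EL}) at
$t=0$,
\[
\Xi h_z(\lambda)=\frac{2}{\sqrt{z^2-4}\,(z-\lambda)}\Big(\frac\lambda2-\frac{z-\sqrt{z^2-4}}2\Big)
=\frac1{z-\lambda}-\frac1{\sqrt{z^2-4}} .
\]
As $\nu(1)=0$, this means $\nu(\Xi h_z)=G(z)$. Further, $h_z$ is a linear combination, with bounded
coefficients, of $(z-\lambda)^{-1}$ and the divided difference $(1/P_t)[z,\lambda]$. For the first
function, $B_h=G(z)^2+O(n\delta)$. The second is analytic near $\Omega$, so (\ref{B}) applies to it.
Hence
\[
|B_{h_z}|\le C\big(|G(z)|^2+\|G\|^2+n\delta\big)\le Cn\delta\,\big(1+|G(z)|+\|G\|\big).
\]
Consequently, whenever $|\Phi|\le2(1+|G(z)|)$, equation (\ref{loop}) yields
\begin{equation}\label{stein}
\big|\E\{(G(z)+a_{h_z})\Phi+\partial_{h_z}\Phi\}\big|\le C\eta(z),
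\end{equation}
where $|a_{h_z}|\le C$ and $\eta(z)=\E\{\delta(1+|G(z)|^2+\|G\|^2)\}+e^{-cn}$. By (\ref{ldp}), for
every fixed $\varepsilon>0$,
\begin{equation}\label{eta}
\oint_\Gamma\eta\,|dz|\le C\varepsilon\big(1+\E\|G\|^2\big)+o(1),
\end{equation}
with $C$ independent of $\varepsilon$. We now make three choices of $\Phi$ in (\ref{stein}).

First take $\Phi=\overline{G(z)}$. Then $|\partial_{h_z}\Phi|\le C$, so
$\E|G(z)|^2\le C+C\E|G(z)|+C\eta(z)$, and therefore $\E|G(z)|^2\le C+C\eta(z)$. Integrate over $\Gamma$
and use (\ref{eta}) with a small $\varepsilon$. This bounds $\E\|G\|^2$, and a second use of
(\ref{eta}) gives
\begin{equation}\label{var}
\E\|G\|^2\le C,\qquad \oint_\Gamma\eta\,|dz|\to0 .
\end{equation}

Next take $\Phi=F^\circ$. Since $\E F^\circ=0$ and $|\partial_{h_z}F|\le Cn^{-1/3}N$ by (\ref{N}),
\[
|\E\{F^\circ G(z)\}|\le Cn^{-1/3}+C\eta(z).
\]

Finally take $\Phi=F^\circ G(z)$. The quantity
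$\partial_{h_z}G(z)=n^{-1}\sum_ih_z(\lambda_i)(z-\lambda_i)^{-2}$ differs from a nonrandom number by
$O(\delta)$, so $|\E\{F^\circ\partial_{h_z}G(z)\}|\le C\eta(z)$. With (\ref{N}) and the Schwarz
inequality we get
\[
|\E\{F^\circ G(z)^2\}|\le C|\E\{F^\circ G(z)\}|+Cn^{-1/3}\big(\E|G(z)|^2\big)^{1/2}+C\eta(z).
\]
The last two estimates and (\ref{var}) prove (\ref{cov}).

\medskip
\noindent\textit{Step 3: the derivative in $t$.} Differentiating the normalized density, we have
\[
\frac d{dt}\E F=\E\{\partial_tF\}-\frac n2\,\E\{F^\circ\,\nu(V-V_0)\}.
\]
Take $h=q/P_t$, with $q$ from (\ref{q}). Then $h\rho_t$ vanishes at $\pm2$ and has derivative
$\rho-\rho_0$. Integration by parts in (\ref{Xi}) gives
\[
\Xi h(\lambda)=-\int\log|\lambda-\mu|\,(\rho-\rho_0)(\mu)\,d\mu=-\frac12(V-V_0)(\lambda),
\qquad|\lambda|<2,
\]
so $\Xi h=-\frac12(V-V_0)$ on all of $J$. By (\ref{loop}) with $\Phi=nF^\circ$,
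\begin{equation}\label{deriv}
\frac d{dt}\E F=\E\{\partial_tF-n\partial_hF\}-\frac12\E\{F^\circ B_h\}+o(1).
\end{equation}
The second term tends to zero by (\ref{B}) and (\ref{cov}). For the first, observe that $h(2)=0$ and
\[
h'(2)=\frac23\,\frac{P(2)-1}{P_t(2)}=\frac d{dt}\log\kappa_t .
\]
Therefore
\[
\partial_tF-n\partial_hF=\sum_i\big(h'(2)(\lambda_i-2)-h(\lambda_i)\big)\partial_iF
=\sum_iO\big((\lambda_i-2)^2\big)\,\partial_iF .
\]
Here $\partial_iF=0$ unless $|\lambda_i-2|\le Cn^{-2/3}$, so by (\ref{N}) the expectation of this sum is
$O(n^{-2/3})$. Thus (\ref{deriv}) tends to zero uniformly in $t$. \hfill$\square$

\medskip

We return to the ensemble on $\mathbb{R}$ with potential $V$. Assertion (ii) follows from the Gaussian
case C and Lemma~\ref{l:comp} with $\phi=\mathbf{1}_{(-\infty,s]}$.

To prove (i), apply Lemma~\ref{l:comp} with $\phi=1-2\cdot\mathbf{1}_{(y,x)}$, $y<x$. By
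Lemma~\ref{l:parity}, the difference between $\mathcal{I}_n$ and its GOE counterpart is bounded and
tends to zero pointwise. Hence, by C,
\begin{equation}\label{L2}
\mathcal{I}_n\to I_{\Ai}\quad\text{in }L^2_{\rm loc}(\mathbb{R}^2).
\end{equation}
The kernels (\ref{ISD}) are analytic in $\Omega\times\Omega$, because $\epsilon\psi_j$ is a primitive
of $\psi_j$. Fix $T$. By (\ref{bounds}) and (\ref{mloc}), the functions $\mathcal{S}_n(x,0)$ and
$\mathcal{D}_n(x,y)$ are bounded uniformly in large $n$ for complex $|x|,|y|\le T$. The same is then
true of
\[
\mathcal{S}_n(x,y)=\mathcal{S}_n(x,0)-\int_0^y\mathcal{D}_n(x,y')\,dy'\qquad\text{and}\qquad
\mathcal{I}_n(x,y)=\int_y^x\mathcal{S}_n(x',y)\,dx' .
\]
By Montel's theorem, every subsequence of $\mathcal{I}_n$ has a further subsequence that converges
locally uniformly in $\mathbb{C}^2$, together with all derivatives. By (\ref{L2}) the limit equals
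$I_{\Ai}$ on $\mathbb{R}^2$. So $\mathcal{I}_n$, $\mathcal{S}_n=\partial_x\mathcal{I}_n$ and
$\mathcal{D}_n=-\partial_y\mathcal{S}_n$ converge to $I_{\Ai}$, $S_{\Ai}$ and $D_{\Ai}$ uniformly on
compact subsets of $\mathbb{R}^2$.

For $x,y\ge s$, the estimates (\ref{bounds}) and (\ref{mtail}) give
\[
|\partial_x\mathcal{I}_n|=|\mathcal{S}_n|\le\frac{C_s}{1+x^2},\quad
|\partial_y\mathcal{I}_n|\le\frac{C_s}{1+y^2},\quad
|\partial_y\mathcal{S}_n|=|\mathcal{D}_n|\le\frac{C_s}{(1+x^2)(1+y^2)} .
\]
Hence, for $T\ge\max(s,1)$, replacing $x,y$ by $\min(x,T),\min(y,T)$ changes each of the three kernels
by at most $C_s/T$. The same holds for their limits. It follows that the kernels
$\widehat{\mathcal{K}}_n$ are uniformly bounded on $[s,\infty)^2$ and converge there uniformly to
$\widehat Q_{\Ai}$. Since
$\kappa^{-l}R_l=(1+O(n^{-1}))\gamma^{-l}n^{l/3}p^{(n)}_l$, formula (\ref{Rl}) gives the uniform
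convergence of the marginal densities. This proves (i). \hfill$\square$

\small
\begin{thebibliography}{99}

\bibitem{APS} Albeverio, S., Pastur, L., Shcherbina, M.: On the $1/n$ expansion for some unitary
invariant ensembles of random matrices. Commun. Math. Phys. \textbf{224}, 271--305 (2001)

\bibitem{AGZ} Anderson, G.W., Guionnet, A., Zeitouni, O.: \emph{An Introduction to Random Matrices}.
Cambridge University Press, 2010

\bibitem{BFG} Bekerman, F., Figalli, A., Guionnet, A.: Transport maps for $\beta$-matrix models and
universality. Commun. Math. Phys. \textbf{338}, 589--619 (2015)

\bibitem{BEY} Bourgade, P., Erd\H{o}s, L., Yau, H.-T.: Edge universality of beta ensembles.
Commun. Math. Phys. \textbf{332}, 261--353 (2014)

\bibitem{BH} Bourgade, P., Huang, J.: Loop equations characterize random matrix statistics.
arXiv:2607.07617

\bibitem{BPS} Boutet de Monvel, A., Pastur, L., Shcherbina, M.: On the statistical mechanics approach
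in the random matrix theory. Integrated density of states. J. Stat. Phys. \textbf{79}, 585--611 (1995)

\bibitem{dB} de Bruijn, N.G.: On some multiple integrals involving determinants.
J. Indian Math. Soc. \textbf{19}, 133--151 (1955)

\bibitem{DG} Deift, P., Gioev, D.: Universality at the edge of the spectrum for unitary, orthogonal,
and symplectic ensembles of random matrices. Commun. Pure Appl. Math. \textbf{60}, 867--910 (2007)

\bibitem{DKMVZ} Deift, P., Kriecherbauer, T., McLaughlin, K., Venakides, S., Zhou, X.: Uniform
asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to
universality questions in random matrix theory. Commun. Pure Appl. Math. \textbf{52}, 1335--1425 (1999)

\bibitem{Fo} Forrester, P.J.: Diffusion processes and the asymptotic bulk gap probability for the real
Ginibre ensemble. arXiv:1306.4106

\bibitem{Jo} Johansson, K.: On fluctuations of eigenvalues of random Hermitian matrices.
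Duke Math. J. \textbf{91}, 151--204 (1998)

\bibitem{KS} Kriecherbauer, T., Shcherbina, M.: Fluctuations of eigenvalues of matrix models and their
applications. arXiv:1003.6121

\bibitem{KRV} Krishnapur, M., Rider, B., Vir\'ag, B.: Universality of the stochastic Airy operator.
Commun. Pure Appl. Math. \textbf{69}, 145--199 (2016)

\bibitem{LLW} Lambert, G., Ledoux, M., Webb, C.: Quantitative normal approximation of linear statistics
of $\beta$-ensembles. arXiv:1706.10251

\bibitem{LL} Levin, E., Lubinsky, D.S.: Universality limits at the soft edge of the spectrum via
classical complex analysis. Int. Math. Res. Not. \textbf{2011}, no.~13, 3006--3070

\bibitem{ST} Saff, E., Totik, V.: \emph{Logarithmic Potentials with External Fields}.
Springer-Verlag, Berlin, 1997

\bibitem{S08} Shcherbina, M.: On universality for orthogonal ensembles of random matrices.
arXiv:math-ph/0701046

\bibitem{S09} Shcherbina, M.: Edge universality for orthogonal ensembles of random matrices.
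arXiv:0812.3228

\bibitem{S14} Shcherbina, M.: Change of variables as a method to study general $\beta$-models: bulk
universality. arXiv:1310.7835

\bibitem{St} Stojanovic, A.: Universality in orthogonal and symplectic invariant matrix models with
quartic potential. Math. Phys. Anal. Geom. \textbf{3}, 339--373 (2000)

\bibitem{TW98} Tracy, C.A., Widom, H.: Correlation functions, cluster functions, and spacing
distributions for random matrices. J. Stat. Phys. \textbf{92}, 809--835 (1998)

\bibitem{TW05} Tracy, C.A., Widom, H.: Matrix kernels for the Gaussian orthogonal and symplectic
ensembles. Ann. Inst. Fourier \textbf{55}, 2197--2207 (2005)

\bibitem{TZ} Tribe, R., Zaboronski, O.: Pfaffian formulae for one dimensional coalescing and
annihilating systems. arXiv:1009.4565

\bibitem{Wi} Widom, H.: On the relation between orthogonal, symplectic and unitary matrix ensembles.
J. Stat. Phys. \textbf{94}, 347--363 (1999)

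\end{thebibliography}
\end{document}
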